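# On the Capacity Region of MIMO Optical Intensity Broadcast Channels With Per-Antenna Intensity Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optical intensity broadcast channel with private messages, in which every transmit antenna has its own peak- and average-intensity constraint. For any number of users, any numbers of antennas and any channel matrices, we determine the whole capacity region up to a gap of $O(\sigma\sqrt{\log(1/\sigma)})$, where $\sigma$ is the noise standard deviation. The support function of the region splits into a pre-log term, a maximum-entropy term that carries the input constraints, and a determinant-maximization term that does not depend on them. Their sum is achievable at every signal-to-noise ratio (SNR). We also show that, at every SNR, the sum capacity is within $r/2$ nats of the capacity of an explicit point-to-point channel, where $r$ is the channel rank. The results hold for general convex amplitude and mean constraints, and so they cover the amplitude-limited Gaussian MIMO broadcast channel as well.

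## 1. Introduction

In an optical wireless downlink, an array of light emitting diodes (LEDs) serves several receivers at once. Under intensity modulation and direct detection the input is nonnegative. Each LED has a peak limit, and its average intensity is tied to lighting requirements. The basic model is therefore a Gaussian multiple-input multiple-output (MIMO) broadcast channel whose input lies in a box and has a constrained mean.

With one receiver, much is known at high SNR. The scalar channel was treated in [2], and multi-antenna channels with a total average-intensity constraint in [3], [4]. Chen, Li, Zhang, Zhang and Zhou [1] settled the multiple-input single-output (MISO) channel with per-antenna constraints, by reducing it to a scalar channel with stop-loss constraints. They named optical networks as a motivation. MIMO channels whose rank is one less than the number of LEDs were treated in [5].

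With several receivers, the known asymptotic results concern a single LED, for which the channel is degraded. Bounds were given in [6], and Yang, Li and Wang [7] found the high-SNR region for any number of users. With several LEDs the channel is in general not degraded. The work we know of gives achievable rates for particular precoders, such as zero forcing [8]. Under a covariance constraint the capacity region was found by Weingarten, Steinberg and Shamai [9], but it is attained by Gaussian inputs, which an LED cannot send. The approximations for Gaussian broadcast networks in [10], [11] leave a gap that grows with the network size and does not vanish with the noise.

This paper finds the high-SNR capacity region of the general multi-antenna channel, including its constant term. The difficulty is that users may compete for the same signal dimensions. The cut-set bound is then loose. Moreover, signal layers as small as the noise, which carry bounded rates, contribute to the constant term. Our main results are as follows.

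1. *Capacity bounds.* We give lower and upper bounds on every weighted sum rate. They have the same form and differ only by a Gaussian smoothing of the input; see Theorems 1 and 2.
2. *Asymptotic capacity region.* The bounds determine the whole region up to an explicit vanishing gap; see Theorem 3, which is the main result. Its terms are values of finite-dimensional convex programs; see (4) and Proposition 2.
3. *Bounds at every SNR.* For $K$ users and channel rank $r$, we determine the region within $\frac r2\log(eK)$ nats and the sum capacity within $r/2$ nats; see Theorem 4 and Corollary 1.

The converse uses the idea of channel enhancement [9] and Bergmans' use of the entropy power inequality (EPI) [12]. The determinant program is a high-SNR form of the dual uplink problem of [13], [14]. Achievability uses Marton's coding [15], with auxiliaries of the form "received signal plus Gaussian noise", as in [11]. The main new ingredient is a correlated choice of that noise. It produces exactly the constant of the converse while leaving the input distribution arbitrary.

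Sec. 2 introduces the model and Sec. 3 gives preliminaries. Sec. 4 states the results and Sec. 5 derives them. Sec. 6 discusses signaling and examples, and Sec. 7 concludes.

*Notation.* Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $(\cdot)_+$ is the coordinatewise positive part. The differential entropy $\mathsf h$ of a vector lying in a subspace is taken in that subspace, and is $-\infty$ if there is no density there. The pseudo-inverse of $T$ is $T^+$. The letter $Z$ denotes a standard Gaussian vector independent of the input.

## 2. Channel Model, Problem Formulation, and Outline

### 2.1 Channel Model

A transmitter with $n$ antennas sends independent uniform messages $M_1,\dots,M_K$ to $K$ receivers. Receiver $k$ observes

$$Y_k=H_kX+\sigma Z_k,\qquad Z_k\sim\mathcal N(0,I), \tag{1}$$

where $H_k\in\mathbb R^{m_k\times n}$ is nonzero and known to all terminals. The noise is memoryless and independent of the input. Let $r$ be the rank of the matrix obtained by stacking all the $H_k$.

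Every codeword $(x_1,\dots,x_N)$ must satisfy $x_t\in\mathcal X$ for all $t$ and $\frac1N\sum_t x_t\in\mathcal A$. A random vector $X$ is *feasible* if $X\in\mathcal X$ almost surely and $\mathbb E X\in\mathcal A$. We assume the following.

- The set $\mathcal X$ is closed and convex, and $\mathcal A$ is convex.
- There are $a\in\mathcal A$ and $\rho>0$ such that the closed ball of radius $\rho$ about $a$ lies in $\mathcal X$.
- $\mathbb E|X|$ is bounded over all feasible $X$.

The two models of [1] have $\mathcal X=[0,1]^n$ and $\alpha\in(0,1)^n$. *Equal-cost* constraints correspond to $\mathcal A=\{\alpha\}$, and *bounded-cost* constraints to $\mathcal A=\{b:b_i\le\alpha_i\ \forall i\}$. In both cases we may take $a=\alpha$ and $\rho=\min_i\min\{\alpha_i,1-\alpha_i\}$. The assumptions also cover a total average constraint, peak constraints alone, average constraints alone, and radio-frequency amplitude constraints.

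### 2.2 Problem Formulation

Let $\mathcal C_\sigma$ be the capacity region under vanishing average error probability. It is compact and convex, so it is determined by

$$\mathsf W_\sigma(w)=\max_{R\in\mathcal C_\sigma}\sum_k w_kR_k,\qquad w\in\mathbb R_+^K\setminus\{0\}.$$

Our converses remain valid if the mean constraint is imposed only on average over the messages.

### 2.3 Outline of Approach

- *Stage 1.* For given weights, we solve a determinant maximization that does not involve the input constraints.
- *Stage 2.* Its optimality conditions define an enhanced degraded channel, to which the EPI applies.
- *Stage 3.* The same conditions define correlated Gaussian test channels for Marton's coding.
- *Stage 4.* The two resulting bounds differ only in that the converse evaluates entropies of a slightly noisy input. We bound this difference by contracting the noisy input back into the feasible set.

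## 3. Preliminaries

### 3.1 Levels and Subspaces

Fix $w$. Let $v_1>\dots>v_L$ be its distinct positive entries, and put $v_{L+1}=0$ and $\delta_l=v_l-v_{l+1}>0$. User $k$ has *level* $l(k)$ if $w_k=v_{l(k)}$. Users of weight zero are ignored.

Let $S_l=\{k:w_k\ge v_l\}$, and let $V_l\subseteq\mathbb R^n$ be the span of the rows of the $H_k$ with $k\in S_l$. Thus $\{0\}=V_0\subseteq V_1\subseteq\dots\subseteq V_L$. Let $\Pi_l$ be the orthogonal projection onto $V_l$, and put

$$\Delta_l=\Pi_l-\Pi_{l-1},\quad r_l=\dim V_l,\quad d_l=r_l-r_{l-1},\quad D=\sum_l\delta_lr_l=\sum_l v_ld_l .$$

We also need a conditioning constant $\kappa<\infty$ that does not depend on $w$. It is defined by

$$1/\kappa=\min_{S}\ \min_{u}\ \max_{k\in S}|H_ku|,$$

where $S$ ranges over nonempty sets of users, and $u$ over unit vectors in the span of the rows of $\{H_k:k\in S\}$.

### 3.2 The Shaping Term

Define

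$$F_w(X)=\sum_l\delta_l\,\mathsf h(\Pi_lX)=\sum_l v_l\,\mathsf h(\Delta_lX\mid\Pi_{l-1}X), \tag{2}$$

where the second form is used when the entropies are finite. For $s\ge0$ let

$$\Phi_s(w)=\sup_{X\text{ feasible}}F_w(X+sZ). \tag{3}$$

The assumptions of Sec. 2.1 make $\Phi_s(w)$ finite. We call $\Phi_0$ the *shaping term*.

### 3.3 The Noise Term

For positive semidefinite $m_k\times m_k$ matrices $Q_k$, $k\in S_L$, let $T_l=\sum_{k\in S_l}H_k^{\mathsf T}Q_kH_k$. The determinant of $T_l$ is always taken on $V_l$. The *noise term* is

$$\Gamma(w)=\frac12\max_{Q_k\succeq0}\Big\{\sum_l\delta_l\log\det T_l-\sum_k\operatorname{tr}Q_k\Big\}+\frac D2-\frac12\sum_l d_lv_l\log v_l . \tag{4}$$

**Proposition 1.** *The maximum in (4) is attained. At a maximizer, each $T_l$ is positive definite on $V_l$. The matrices*

$$\Lambda_l=\Pi_l\Big(\sum_{j\ge l}\delta_jT_j^+\Big)\Pi_l$$

*satisfy, for all $k\in S_L$ and all $l$,*

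$$H_k\Lambda_{l(k)}H_k^{\mathsf T}\preceq I,\qquad H_k\Lambda_{l(k)}H_k^{\mathsf T}Q_k=Q_k,\qquad \Lambda_l\preceq\kappa^2\Pi_l . \tag{5}$$

*Moreover $\sum_k\operatorname{tr}Q_k=D$, so that*

$$\Gamma(w)=\frac12\sum_l\delta_l\log\det T_l-\frac12\sum_ld_lv_l\log v_l. \tag{6}$$

*Proof.* The objective is upper semicontinuous, is finite at $Q_k=I$, and tends to $-\infty$ as $\sum_k\operatorname{tr}Q_k\to\infty$. Hence a maximizer exists, and its determinants are positive.

Since $H_k=H_k\Pi_{l(k)}$, the gradient in $Q_k$ is $H_k\Lambda_{l(k)}H_k^{\mathsf T}-I$. At a maximum over the semidefinite cone, this gradient is negative semidefinite and annihilates $Q_k$. This gives the first two relations in (5). Taking traces in the second and summing over $k$ gives $\sum_k\operatorname{tr}Q_k=\sum_j\delta_j\operatorname{tr}(T_j^+T_j)=D$.

For $k\in S_l$ we have $H_k\Lambda_lH_k^{\mathsf T}\preceq H_k\Lambda_{l(k)}H_k^{\mathsf T}\preceq I$. Let $u\in V_l$ be a unit eigenvector of $\Lambda_l$ with eigenvalue $\nu$. Then $\nu|H_ku|^2\le1$ for every $k\in S_l$, and so $\nu\le\kappa^2$. ∎

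### 3.4 Two Known Tools

The first is Marton's inner bound [15], [16, Ch. 8] in its successive form. Appendix A recalls the proof in order to account for our constraints.

**Lemma 1.** *Let $X$ be feasible, and let $(U_1,\dots,U_K,X)$ be independent of the channel noise. If the mutual informations below are finite, then $\mathcal C_\sigma$ contains the point*

$$R_k=\big(\mathsf I(U_k;Y_k)-\mathsf I(U_k;U_1,\dots,U_{k-1})\big)_+,\qquad k=1,\dots,K.$$

Order the users by nonincreasing weight. When all the entropies are finite, Lemma 1 and the chain rule give

$$\mathsf W_\sigma(w)\ge\sum_l\delta_l\,\mathsf h(U_{S_l})-\sum_{k\in S_L}w_k\,\mathsf h(U_k\mid Y_k). \tag{7}$$

The second is the EPI [17] in Lieb's form. It follows from $e^{2\mathsf h(A+E)/d}\ge e^{2\mathsf h(A)/d}+e^{2\mathsf h(E)/d}$ by the weighted arithmetic–geometric mean inequality.

**Lemma 2.** *If $A$ and $E$ are independent $d$-dimensional vectors with finite entropies and finite second moments, and $0<\theta<1$, then*

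$$\mathsf h(A+E)\ge\theta\,\mathsf h(A)+(1-\theta)\,\mathsf h(E)-\tfrac d2\big(\theta\log\theta+(1-\theta)\log(1-\theta)\big).$$

## 4. Capacity Bounds and Asymptotic Characteristics

Define

$$\mathsf W^*_\sigma(w)=D\log\frac1{\sigma\sqrt{2\pi e}}+\Phi_0(w)+\Gamma(w). \tag{8}$$

### 4.1 Lower and Upper Bounds

**Theorem 1 (Lower bound).** *For every $w$ and every $\sigma>0$,*

$$\mathsf W_\sigma(w)\ge\mathsf W_\sigma^*(w).$$

*Proof.* See Sec. 5.1.

**Theorem 2 (Upper bound).** *For every $w$ and every $\sigma>0$,*

$$\mathsf W_\sigma(w)\le D\log\frac1{\sigma\sqrt{2\pi e}}+\Phi_{\kappa\sigma}(w)+\Gamma(w).$$

*Proof.* See Sec. 5.2.

### 4.2 Asymptotic Capacity Region

Let

$$\mathcal R_\sigma=\Big\{R_+:\ R\in\mathbb R^K,\ \sum_kw_kR_k\le\mathsf W_\sigma^*(w)\text{ for all }w\in\mathbb R_+^K\setminus\{0\}\Big\}.$$

**Theorem 3 (High-SNR capacity region).** *Suppose that $\eta=\kappa\sigma/\rho\le1/2$, and put*

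$$\varepsilon=r\eta\Big(\sqrt r+4+2\sqrt{\log(1/\eta)}\Big).$$

*Then for every $w$,*

$$0\le\mathsf W_\sigma(w)-\mathsf W_\sigma^*(w)\le\varepsilon\max_kw_k. \tag{9}$$

*Moreover $\mathcal R_\sigma\subseteq\mathcal C_\sigma$, and $(R-\varepsilon\mathbf 1)_+\in\mathcal R_\sigma$ for every $R\in\mathcal C_\sigma$. In particular, the Hausdorff distance between $\mathcal C_\sigma$ and $\mathcal R_\sigma$ is $O(\sigma\sqrt{\log(1/\sigma)})$.*

*Proof.* See Sec. 5.3.

The bound is uniform over the region. It therefore includes the parts of the boundary where some rates stay bounded while others grow.

**Remark 1.** The order of the gap in (9) is optimal up to the factor $\sqrt{\log(1/\sigma)}$. Take $K=n=1$, $H_1=1$, $w_1=1$, $\sigma\le1$, and only the peak constraint. With $X$ uniform on $[0,1]$, the gap is at least $\mathsf h(X+\sigma Z)$. The density of $X+\sigma Z$ is at most $1$ everywhere and lies in $[0.13,0.5]$ on $[-\sigma,0]$. Hence the gap is at least $\sigma/4$.

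For peak-limited inputs, the shaping term is the value of a convex program in $n$ variables. For $\lambda\in\mathbb R^n$, define functions $\psi_l$ on $V_l$ by

$$\psi_L(y)=-\min\{\lambda^{\mathsf T}x:\ x\in\mathcal X,\ \Pi_Lx=y\},$$

$$\psi_{l-1}(y)=v_l\log\int_{V_l\cap V_{l-1}^\perp}e^{\psi_l(y+z)/v_l}\,dz. \tag{10}$$

Here $\min\emptyset=\infty$, and $\psi_{l-1}=\psi_l$ if $d_l=0$. Put $\Psi(\lambda)=\psi_0(0)$.

**Proposition 2 (Equivalent expression).** *If $\mathcal X$ is compact, then*

$$\Phi_0(w)=\min_{\lambda\in\mathbb R^n}\Big\{\Psi(\lambda)+\sup_{b\in\mathcal A}\lambda^{\mathsf T}b\Big\}.$$

*Thus $\Phi_0(w)$ is the minimum of $\Psi(\lambda)+\lambda^{\mathsf T}\alpha$ over $\lambda\in\mathbb R^n$ under equal-cost constraints, and over $\lambda\in\mathbb R^n_+$ under bounded-cost constraints. Under peak constraints alone it equals $\Psi(0)$.*

*Proof.* See Appendix B.

### 4.3 Bounds at Every SNR

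For a nonempty set $S$ of users, let $J_S$ be the matrix $T_1$ of Proposition 1 when $w$ is the indicator of $S$. Then (5) gives $J_S\succeq H_k^{\mathsf T}H_k$ for all $k\in S$.

Among positive definite matrices $J'$ on $V_1$ with this property, $J_S$ has the least determinant. Indeed, $\operatorname{tr}(J'^+J_S)\le\sum_k\operatorname{tr}Q_k=r_1$, and the arithmetic–geometric mean inequality gives $\det J_S\le\det J'$. So $J_S$ describes John's ellipsoid [18] of the body $\{x\in V_1:|H_kx|\le1\ \forall k\in S\}$.

**Theorem 4 (Constant gap).** *Let $\max_kw_k=1$, and put*

$$\overline{\mathsf W}_\sigma(w)=\sup_{X\text{ feasible}}\sum_l\delta_l\,\mathsf I\big(X;J_{S_l}^{1/2}X+\sigma Z\big).$$

*For every $\sigma>0$,*

$$0\le\overline{\mathsf W}_\sigma(w)-\mathsf W_\sigma(w)\le\frac r2\Big(1+\sum_l\delta_l\log\frac1{\delta_l}\Big)\le\frac r2\log(eK).$$

*Proof.* See Sec. 5.4.

Taking $w=\mathbf 1$ in Theorems 3 and 4 gives the following.

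**Corollary 1 (Sum capacity).** *Let $J=J_{\{1,\dots,K\}}$, and let $\Pi$ be the projection onto its range. At every SNR, the sum capacity lies between $\mathsf C_J-r/2$ and $\mathsf C_J$, where $\mathsf C_J$ is the capacity of the channel $J^{1/2}X+\sigma Z$ under the same input constraints. As $\sigma\to0$, the sum capacity is*

$$r\log\frac1{\sigma\sqrt{2\pi e}}+\sup_{X\text{ feasible}}\mathsf h(\Pi X)+\frac12\log\det J+O\Big(\sigma\sqrt{\log(1/\sigma)}\Big).$$

*Under peak constraints alone, the supremum is the logarithm of the volume of the zonotope $\Pi[0,1]^n$.*

## 5. Derivation of Capacity Results

In Secs. 5.1 and 5.2, the matrices $Q_k$, $T_l$ and $\Lambda_l$ are those of Proposition 1. Users are ordered by nonincreasing weight.

### 5.1 Proof of Theorem 1

Let $X$ be feasible with $F_w(X)$ finite. We take

$$U_k=Q_k^{1/2}H_kX+\sigma\xi_k,\qquad k\in S_L, \tag{11}$$

where $\xi=(\xi_k)_{k\in S_L}$ is a centered Gaussian vector independent of $X$ and of the channel noise.

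*Step 1: The covariance of $\xi$.* Put $\mu_l=\sum_{k\in S_l}m_k$ and $\mu_0=0$. Regard $\mathbb R^{\mu_l}$ as the subspace of $\mathbb R^{\mu_L}$ spanned by the first $\mu_l$ coordinates. Let $G_l$ be the $\mu_l\times n$ matrix that stacks $Q_k^{1/2}H_k$ for $k\in S_l$. Then $G_l^{\mathsf T}G_l=T_l$, and $G_l$ has rank $r_l$.

The spaces

$$\mathcal K_l=\{u\in\mathbb R^{\mu_l}:G_l^{\mathsf T}u=0\}$$

have dimension $\mu_l-r_l$. They are nested, because $G_{l+1}^{\mathsf T}(u,0)=G_l^{\mathsf T}u$. Let $P_l$ be the orthogonal projection onto $\mathcal K_l$, and let $P_0=0$. Explicitly, $P_l$ is $I-G_lT_l^+G_l^{\mathsf T}$ padded with zeros. Choose

$$\operatorname{Cov}(\xi)=\sum_l\delta_lP_l=\sum_lv_l(P_l-P_{l-1}). \tag{12}$$

The first expression in (12) will control the individual receivers. The second will control the joint entropies.

*Step 2: The individual receivers.* Let user $k$ have level $l$. The second relation in (5) implies $H_k\Lambda_lH_k^{\mathsf T}Q_k^{1/2}=Q_k^{1/2}$, since $Q_k$ and $Q_k^{1/2}$ have the same range. Therefore

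$$\operatorname{Cov}(\xi_k)=\sum_{j\ge l}\delta_j\big(I-Q_k^{1/2}H_kT_j^+H_k^{\mathsf T}Q_k^{1/2}\big)=v_lI-Q_k .$$

It follows that $U_k-Q_k^{1/2}Y_k=\sigma(\xi_k-Q_k^{1/2}Z_k)$ is Gaussian with covariance $\sigma^2v_lI$. Its entropy bounds $\mathsf h(U_k\mid Y_k)$ from above, so

$$\sum_kw_k\,\mathsf h(U_k\mid Y_k)\le\frac12\sum_lv_l(\mu_l-\mu_{l-1})\log(2\pi e\sigma^2v_l). \tag{13}$$

*Step 3: The joint entropies.* We have $U_{S_l}=G_lX+\sigma\xi_{S_l}$. Split this vector into its components in $\mathcal K_l$ and in the range of $G_l$. The first component is $\sigma P_l\xi$, which is a function of $\xi$. Given $\xi$, the second is a translate of $G_lX$. Since conditioning does not increase entropy,

$$\mathsf h(U_{S_l})\ge\mathsf h(\sigma P_l\xi)+\mathsf h(G_lX)=\mathsf h(\sigma P_l\xi)+\mathsf h(\Pi_lX)+\tfrac12\log\det T_l. \tag{14}$$

By (12), the covariance of $P_l\xi$ is $\sum_{j\le l}v_j(P_j-P_{j-1})$. The terms $P_j-P_{j-1}$ are mutually orthogonal projections of rank $\mu_j-\mu_{j-1}-d_j$. Hence

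$$\sum_l\delta_l\,\mathsf h(\sigma P_l\xi)=\frac12\sum_jv_j(\mu_j-\mu_{j-1}-d_j)\log(2\pi e\sigma^2v_j). \tag{15}$$

*Step 4: Conclusion.* Every subvector of $U_{S_L}$ has a finite first moment, so its entropy is less than $+\infty$. By (14) and subadditivity, these entropies are also greater than $-\infty$. In addition, $\mathsf I(U_k;Y_k)\le\mathsf I(X;Y_k)<\infty$. So (7) applies.

Substituting (13)–(15) into (7), the terms containing $\mu_l$ cancel and we obtain

$$\mathsf W_\sigma(w)\ge F_w(X)+\frac12\sum_l\delta_l\log\det T_l-\frac12\sum_lv_ld_l\log(2\pi e\sigma^2v_l).$$

By (6), the right side equals $F_w(X)+\Gamma(w)-\frac D2\log(2\pi e\sigma^2)$. Taking the supremum over $X$ completes the proof. ∎

### 5.2 Proof of Theorem 2

*Step 1: An enhanced degraded channel.* Let $E_l\sim\mathcal N(0,\sigma^2\delta_lT_l^+)$ be independent of one another and of the input. Define

$$\tilde Y_{L+1}=X,\qquad\tilde Y_l=\Pi_l\tilde Y_{l+1}+E_l\quad(l=L,\dots,1).$$

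Then $\tilde Y_l$ is $\Pi_lX$ plus Gaussian noise of covariance $\sigma^2\Lambda_l$.

Let user $k$ have level $l$. By (5), we may add independent Gaussian noise of covariance $\sigma^2(I-H_k\Lambda_lH_k^{\mathsf T})$ to $H_k\tilde Y_l$. The result has the same conditional law given $X$ as $Y_k$. So all messages of level $l$ can be decoded from $\tilde Y_l^N$.

Consider a sequence of codes with vanishing error probability. Write $M_{<l}$ and $M_{\le l}$ for the messages of levels less than $l$ and at most $l$. Let $R_{(l)}$ be the total rate of level $l$. Fano's inequality and the independence of the messages give

$$NR_{(l)}\le\mathsf h(\tilde Y_l^N\mid M_{<l})-\mathsf h(\tilde Y_l^N\mid M_{\le l})+o(N). \tag{16}$$

*Step 2: The new coordinates of each level.* Let $\tau$ be uniform on $\{1,\dots,N\}$ and independent of everything else. Then $X=X_\tau$ is feasible. Write $\tilde Y_l$ for the output at time $\tau$. The chain rule and the removal of conditioning give

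$$\mathsf h(\tilde Y_l^N\mid M_{<l})\le\mathsf h(\Pi_{l-1}\tilde Y_l^N\mid M_{<l})+N\,\mathsf h(\Delta_l\tilde Y_l\mid\Pi_{l-1}\tilde Y_l). \tag{17}$$

Put $Y^\circ=X+\kappa\sigma Z$. By (5), there is an independent Gaussian vector $E'$ such that $\tilde Y_l+E'$ has the law of $\Pi_lY^\circ$. Hence

$$\mathsf h(\Delta_l\tilde Y_l\mid\Pi_{l-1}\tilde Y_l)=\mathsf h\big(\Delta_l(\tilde Y_l+E')\mid\Pi_{l-1}(\tilde Y_l+E'),E'\big)\le\mathsf h(\Delta_lY^\circ\mid\Pi_{l-1}Y^\circ).$$

Multiply (16) by $v_l$ and sum over $l$. Using (17), (2) and (3), we get

$$N\sum_kw_kR_k\le N\Phi_{\kappa\sigma}(w)+\sum_l\Theta_l+o(N), \tag{18}$$

where

$$\Theta_l=v_{l+1}\,\mathsf h(\Pi_l\tilde Y_{l+1}^N\mid M_{\le l})-v_l\,\mathsf h(\tilde Y_l^N\mid M_{\le l}).$$

For $l=L$ the first term of $\Theta_l$ is absent.

*Step 3: The old coordinates.* For $l<L$, apply Lemma 2 conditionally on each value of $M_{\le l}$, with

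$$A=\Pi_l\tilde Y_{l+1}^N,\qquad E=E_l^N,\qquad d=Nr_l,\qquad\theta=v_{l+1}/v_l.$$

Its hypotheses hold because $A$ is a finite mixture of nondegenerate Gaussians. This gives

$$\frac{\Theta_l}N\le-\delta_l\,\mathsf h(E_l)-\frac{r_l}2\big(v_l\log v_l-v_{l+1}\log v_{l+1}-\delta_l\log\delta_l\big).$$

With $0\log0=0$, the same bound holds for $l=L$. Indeed, the bracket then vanishes, and $\mathsf h(\tilde Y_L^N\mid M_{\le L})\ge N\mathsf h(E_L)$.

Now $\mathsf h(E_l)=\frac{r_l}2\log(2\pi e\sigma^2\delta_l)-\frac12\log\det T_l$, so the terms $\delta_l\log\delta_l$ cancel. Summation by parts gives

$$\sum_lr_l(v_l\log v_l-v_{l+1}\log v_{l+1})=\sum_ld_lv_l\log v_l .$$

By (6) we conclude that

$$\frac1N\sum_l\Theta_l\le\Gamma(w)-\frac D2\log(2\pi e\sigma^2).$$

Substituting this into (18) and letting $N\to\infty$ completes the proof. ∎

### 5.3 Proof of Theorem 3

It remains to compare $\Phi_{\kappa\sigma}$ with $\Phi_0$.

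**Lemma 3.** *If $\eta=s/\rho\in(0,1/2]$, then*

$$\Phi_s(w)\le\Phi_0(w)+v_1r\eta\big(\sqrt r+4+2\sqrt{\log(1/\eta)}\big).$$

*Proof.* Only $\Pi_LZ$ enters (3), so we take $Z$ to be standard Gaussian in $V_L$, whose dimension is at most $r$. Put

$$u=2\sqrt{\log(1/\eta)},\qquad t=\sqrt r+u,\qquad B=\lceil(|Z|-t)_+\rceil .$$

Gaussian concentration gives $\mathbb P(B>j)\le e^{-(u+j)^2/2}\le\eta^2e^{-j^2/2}$ for integers $j\ge0$. Hence $\mathbb EB\le m$, where $m=2\eta^2\le1/2$. The geometric law maximizes entropy for a given mean, so the Shannon entropy of $B$ satisfies

$$\mathsf H(B)\le\log(1+m)+m\log(1+1/m)\le m+\sqrt m\le3\eta .$$

Let $X$ be feasible, and condition on $B=j$. Then $Z$ is still symmetric and independent of $X$, and $|Z|\le t+j$. With $\theta=\eta(t+j)$, set

$$X'=\frac{X+\theta\,(a+sZ/\theta)}{1+\theta}.$$

Since $|sZ/\theta|\le\rho$, the vector $X'$ lies in $\mathcal X$. Its mean $(\mathbb EX+\theta a)/(1+\theta)$ lies in $\mathcal A$. Thus $X'$ is feasible. As $X+sZ=(1+\theta)X'-\theta a$, we obtain

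$$\sum_l\delta_l\,\mathsf h\big(\Pi_l(X+sZ)\mid B=j\big)\le\Phi_0(w)+D\log(1+\theta)\le\Phi_0(w)+D\eta(t+j).$$

Removing the conditioning on $B$ increases each entropy by at most $\mathsf H(B)$. Since $\sum_l\delta_l=v_1$ and $D\le v_1r$,

$$F_w(X+sZ)\le\Phi_0(w)+v_1r\eta\,(t+\tfrac12)+3v_1\eta ,$$

which implies the claim. ∎

Theorems 1 and 2 and Lemma 3 give (9).

For the statements on regions, note that $\mathcal C_\sigma-\mathbb R_+^K$ is closed and convex. It consists exactly of the vectors $R$ with $w^{\mathsf T}R\le\mathsf W_\sigma(w)$ for all $w$. Suppose that $w^{\mathsf T}R\le\mathsf W^*_\sigma(w)$ for all $w$. By Theorem 1, $R$ is then dominated by a point of $\mathcal C_\sigma$, and so $R_+\in\mathcal C_\sigma$.

Conversely, if $R\in\mathcal C_\sigma$, then (9) gives

$$w^{\mathsf T}(R-\varepsilon\mathbf1)\le\mathsf W_\sigma^*(w)+\varepsilon\max_kw_k-\varepsilon\sum_kw_k\le\mathsf W_\sigma^*(w).$$

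Hence $(R-\varepsilon\mathbf 1)_+\in\mathcal R_\sigma$. ∎

### 5.4 Proof of Theorem 4

Here $\sum_l\delta_l=1$. Since $J_{S_l}\succeq H_k^{\mathsf T}H_k$, every $Y_k$ with $k\in S_l$ is a stochastically degraded version of $J_{S_l}^{1/2}X+\sigma Z$. Fano's inequality and the concavity of mutual information give

$$\sum_{k\in S_l}R_k\le\mathsf I\big(X_\tau;J_{S_l}^{1/2}X_\tau+\sigma Z\big)+o(1).$$

Multiplying by $\delta_l$ and summing gives $\mathsf W_\sigma\le\overline{\mathsf W}_\sigma$.

For the other direction, let $Q_k^{(l)}$, $k\in S_l$, be the matrices that define $J_{S_l}$. Their traces sum to $r_l$. Use (11) with

$$Q_k=\sum_{l\ge l(k)}\delta_lQ_k^{(l)}$$

and with independent standard Gaussian $\xi_k$. Then

$$\mathsf h(U_{S_l})=\mathsf I(X;U_{S_l})+\sum_{k\in S_l}\mathsf h(\sigma\xi_k),$$

$$\mathsf h(U_k\mid Y_k)\le\mathsf h(\sigma\xi_k)+\tfrac12\log\det(I+Q_k)\le\mathsf h(\sigma\xi_k)+\tfrac12\operatorname{tr}Q_k .$$

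Since $w_k\le1$ and $\sum_k\operatorname{tr}Q_k\le r$, inequality (7) yields

$$\mathsf W_\sigma(w)\ge\sum_l\delta_l\,\mathsf I(X;U_{S_l})-r/2 .$$

We have $\sum_{k\in S_l}H_k^{\mathsf T}Q_kH_k\succeq\delta_lJ_{S_l}$. Therefore

$$\mathsf I(X;U_{S_l})\ge\mathsf I\big(X;J_{S_l}^{1/2}X+\sigma\delta_l^{-1/2}Z\big)\ge\mathsf I\big(X;J_{S_l}^{1/2}X+\sigma Z\big)-\frac{r_l}2\log\frac1{\delta_l}.$$

The last step holds because, in $V_l$, enlarging the noise does not decrease the output entropy, and it increases the noise entropy by $\frac{r_l}2\log(1/\delta_l)$. Finally, $r_l\le r$ and $\sum_l\delta_l\log(1/\delta_l)\le\log K$. ∎

## 6. Signaling and Examples

The proof of Theorem 1 splits the design into two separate tasks. The input distribution is chosen to maximize $F_w$, without regard to the noise. The auxiliaries are then given by (11) and (12), without regard to the constraints. No clipping or power back-off is needed, since the Gaussian vector $\xi$ is never added to the transmitted signal.

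**Example 1 (One MISO user).** Let $K=1$, $w_1=1$ and $H_1=h^{\mathsf T}$. Then $\Gamma=\log|h|$, and $\Phi_0+\Gamma$ is the largest entropy of $h^{\mathsf T}X$ over feasible $X$. Theorem 3 recovers the high-SNR capacities of [1]. The function $\psi_1$ is piecewise linear, which accounts for the piecewise exponential densities found there.

**Example 2 (Two users and any number of LEDs).** Let $H_k=h_k^{\mathsf T}$, with $h_1$ and $h_2$ linearly independent. Impose peak constraints alone, and let $w_1\ge w_2>0$.

The maximizer in (4) is $Q_k=w_k$. The term $\Gamma$ then only accounts for the change to the coordinates $h_1^{\mathsf T}x$ and $h_2^{\mathsf T}x$. Let $\ell(s)$ be the length of the interval $\{h_2^{\mathsf T}x:x\in[0,1]^n,\ h_1^{\mathsf T}x=s\}$. By (10),

$$\mathsf W_\sigma(w)=(w_1+w_2)\log\frac1{\sigma\sqrt{2\pi e}}+w_1\log\int\ell(s)^{w_2/w_1}\,ds+o(1).$$

For $h_1=(1,b)^{\mathsf T}$ and $h_2=(b,1)^{\mathsf T}$ with $0\le b<1$, the constant term of the sum capacity is $\log(1-b^2)$.

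Zero forcing delivers independent signals whose ranges have lengths $p_1$ and $p_2$. The peak constraints force $p_1+bp_2\le1-b^2$ and $bp_1+p_2\le1-b^2$, so $p_1p_2\le(1-b)^2$. Zero forcing therefore loses $\log\frac{1+b}{1-b}$ nats at high SNR. This loss is unbounded as $b\to1$.

**Example 3 (More users than LEDs).** Let three users have the channel rows $(1,0)$, $(0,1)$ and $(1,1)$, under peak constraints alone. The choice $Q_k=2/3$ satisfies the optimality conditions (5) and gives

$$J=\frac23\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\det J=\frac43 .$$

The sum capacity is $-\log(2\pi e\sigma^2)+\frac12\log\frac43+o(1)$. Serving only two of the users gives the constant $0$, while full receiver cooperation gives $\frac12\log3$. So neither user selection nor the cut-set bound gives the correct constant.

## 7. Conclusion

We have determined the private-message capacity region of the MIMO optical intensity broadcast channel up to a vanishing gap, for all channel matrices and all numbers of users. Marton's coding with correlated Gaussian test channels is asymptotically optimal. The input constraints enter only through one maximum-entropy problem along a chain of subspaces. At every SNR, the sum capacity is within $r/2$ nats of that of a single point-to-point channel. The exact region at finite SNR, its first-order behavior at low SNR, and common messages are not treated here.

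## Appendix A: Proof of Lemma 1

First replace each $U_k$ and $Y_k$ by a fine finite quantization. This changes $\mathsf I(U_k;Y_k)$ arbitrarily little and does not increase $\mathsf I(U_k;U_1,\dots,U_{k-1})$. The law of $X$ is unchanged.

For each message of user $k$, generate a bin of $e^{NR_k'}$ independent sequences, each i.i.d. from the law of $U_k$. Take $R_k'$ slightly larger than $\mathsf I(U_k;U_1,\dots,U_{k-1})$. A user of rate zero has one bin and does not decode.

For $k=1,\dots,K$ in turn, the encoder selects from the bin of $M_k$ a sequence jointly typical with those already selected. This succeeds with probability tending to one, by the covering lemma [16, Ch. 3]. The encoder then draws the symbols $x_t$ independently from the conditional law of $X$ given the selected symbols. By the conditional typicality and packing lemmas [16, Chs. 2–3], receiver $k$ decodes reliably if $R_k+R_k'<\mathsf I(U_k;Y_k)$.

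It remains to meet the mean constraint. Fix $\gamma>0$. If the typicality parameter is small enough, the empirical mean $\bar x$ of the word satisfies $|\bar x-\mathbb EX|\le\gamma$ with probability tending to one. In that case, append $N'=\lceil\gamma N/\rho\rceil$ copies of

$$a-\frac N{N'}(\bar x-\mathbb EX)\in\mathcal X .$$

The extended word has empirical mean $(N\,\mathbb EX+N'a)/(N+N')$, which lies in $\mathcal A$. In all other cases, send the constant word $a$. Some realization of the codebooks and of the encoder's randomness has small average error probability. Letting $\gamma\to0$ removes the rate loss. ∎

## Appendix B: Proof of Proposition 2

The function $\psi_l$ is finite in the interior of $\Pi_l\mathcal X$ relative to $V_l$. For $y$ in the relative interior of $\Pi_{l-1}\mathcal X$, (10) shows that

$$q_l(z\mid y)=\exp\frac{\psi_l(y+z)-\psi_{l-1}(y)}{v_l}$$

is a probability density in $z$. We take $q_l=1$ when $d_l=0$.

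Let $X\in\mathcal X$ have finite $F_w(X)$. Almost surely, the following sum telescopes:

$$\sum_lv_l\log q_l(\Delta_lX\mid\Pi_{l-1}X)=\psi_L(\Pi_LX)-\Psi(\lambda).$$

Gibbs' inequality gives $\mathsf h(\Delta_lX\mid\Pi_{l-1}X)\le-\mathbb E\log q_l(\Delta_lX\mid\Pi_{l-1}X)$. Hence

$$F_w(X)-\lambda^{\mathsf T}\mathbb EX\le F_w(X)+\mathbb E\,\psi_L(\Pi_LX)\le\Psi(\lambda).$$

Both inequalities become equalities if we draw the increments $\Delta_lX$ successively from the $q_l$, and then take $X$ to be a measurable minimizer in the definition of $\psi_L$. Therefore

$$\Psi(\lambda)=\sup_b\{\varphi(b)-\lambda^{\mathsf T}b\},\qquad\text{where}\quad\varphi(b)=\sup\{F_w(X):X\in\mathcal X,\ \mathbb EX=b\}.$$

The function $\varphi$ is concave, since entropy is concave in the distribution. It is bounded above, and it is finite on the interior of $\mathcal X$. That interior meets $\mathcal A$, and hence meets the relative interior of $\mathcal A$. Fenchel's duality theorem [19, Thm. 31.1] now gives

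$$\Phi_0(w)=\sup_{b\in\mathcal A}\varphi(b)=\min_\lambda\Big\{\Psi(\lambda)+\sup_{b\in\mathcal A}\lambda^{\mathsf T}b\Big\}.$$

The three special cases follow by evaluating the last supremum, with $\mathcal A=\mathbb R^n$ for peak constraints alone. ∎

## References

[1] R.-H. Chen, L. Li, J. Zhang, W. Zhang, and J. Zhou, "On the capacity of MISO optical intensity channels with per-antenna intensity constraints," arXiv:2111.11637.

[2] A. Lapidoth, S. M. Moser, and M. A. Wigger, "On the capacity of free-space optical intensity channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[3] S. M. Moser, L. Wang, and M. Wigger, "Capacity results on multiple-input single-output wireless optical channels," arXiv:1710.09177.

[4] L. Li, S. M. Moser, L. Wang, and M. Wigger, "On the capacity of MIMO optical wireless channels," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[5] R.-H. Chen, L. Li, J.-N. Guo, X. Yang, J. Zhang, and L. Li, "Capacity results for multiple-input multiple-output optical wireless communication with per-antenna intensity constraints," arXiv:2112.02220.

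[6] A. Chaaban, Z. Rezki, and M.-S. Alouini, "On the capacity of the intensity-modulation direct-detection optical broadcast channel," *IEEE Trans. Wireless Commun.*, vol. 15, 2016.

[7] S. Yang, L. Li, and J. Wang, "On the capacity region of optical intensity broadcast channels," arXiv:2303.00188.

[8] A. Agarwal and S. K. Mohammed, "Achievable rate region of the zero-forcing precoder in a 2×2 MU-MISO broadcast VLC channel with per-LED peak power constraint and dimming control," arXiv:1701.03253.

[9] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[10] S. Kannan, A. Raja, and P. Viswanath, "Approximately optimal wireless broadcasting," arXiv:1011.2835.

[11] S. H. Lim, K. T. Kim, and Y.-H. Kim, "Distributed decode-forward for relay networks," arXiv:1510.00832.

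[12] P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 20, 1974.

[13] S. Vishwanath, N. Jindal, and A. Goldsmith, "Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[14] P. Viswanath and D. N. C. Tse, "Sum capacity of the vector Gaussian broadcast channel and uplink–downlink duality," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[15] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[16] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[17] A. Dembo, T. M. Cover, and J. A. Thomas, "Information theoretic inequalities," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[18] F. John, "Extremum problems with inequalities as subsidiary conditions," in *Studies and Essays Presented to R. Courant*. Interscience, 1948.

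[19] R. T. Rockafellar, *Convex Analysis*. Princeton Univ. Press, 1970.
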